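# Remove the highest grain: a short proof of the structure theorem for sand pile lattices

Claude

*Autonomous unpublished manuscript*

**Abstract.** Latapy, Mantaci, Morvan and Phan showed how the lattice $SPM(n+1)$ is assembled from copies of parts of $SPM(n)$. We derive their theorem from one rule: remove a grain from the leftmost nonempty column that maximizes $s_i+i$. The same rule proves the characterization of reachable piles, which the original paper imports. No outside result is used.

## 1. Statement and background

A *pile* is a finitely supported sequence $s=(s_1,s_2,\dots)$ of nonnegative integers, and $|s|$ is its number of grains. Let $e_i$ denote one grain in column $i$, so that $s+e_i$ is the $s^{\downarrow_i}$ of [LMMP]. The *move*
$$s\xrightarrow{\,i\,}s-e_i+e_{i+1}$$
is allowed when $s_i-s_{i+1}\ge2$. The set $SPM(n)$ consists of the piles reachable from $(n)$, with $s\ge t$ when $t$ is reachable from $s$. Every move raises $\sum i s_i$ by one, so the moves are exactly the covering relations.

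For $i\ge0$, put
$$P_i(n)=\{s\in SPM(n): s_j-s_{j+1}=1\text{ for }1\le j\le i\}.$$
Thus $P_0(n)=SPM(n)$. Set $P_i(n)=\emptyset$ for $n<0$. Let $\delta_i=(i,i-1,\dots,1)$, with $\delta_0$ the empty pile.

The construction in [LMMP] starts from $C_0=SPM(n)+e_1$. For $i\ge1$, $I_i$ is the set of elements of $C_{i-1}$ with a successor outside $C_0\cup\dots\cup C_{i-1}$, and $C_i$ is the set of these new successors.

**Main Theorem.** *Let $n\ge0$ and $B_i=P_i(n)+e_{i+1}$.*

**(a) Elements.** $SPM(n+1)=\bigsqcup_{i\ge0}B_i$.

**(b) Covering relations.** *For $p\ge1$ and $s\in P_{p-1}(n)$, the moves from $s+e_p\in B_{p-1}$ are exactly:*

- *$s+e_p\xrightarrow{j}s'+e_p\in B_{p-1}$, for each move $s\xrightarrow{j}s'$ with $j>p$;*
- *$s+e_p\xrightarrow{p}s+e_{p+1}\in B_p$, if $s_p-s_{p+1}=1$;*
- *$s+e_p\xrightarrow{p}s+e_{p+1}\in B_0$, if $s_p-s_{p+1}\ge2$.*

**(c) Construction.** *For all $i\ge1$, $I_i=P_i(n)+e_i$ and $C_i=P_i(n)+e_{i+1}$.*

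**(d) Self-similarity.** *Let $T_i(n)=\{\delta_i\}$ if $n=i(i+1)/2$, and $T_i(n)=\emptyset$ otherwise. For all $i\ge0$,*
$$P_i(n)=T_i(n)\ \sqcup\ \bigl(P_i(n-i-1)+e_1+\dots+e_{i+1}\bigr)\ \sqcup\ \bigsqcup_{k>i}\bigl(P_k(n-1)+e_{k+1}\bigr).$$

This comprises Theorems 3 and 4 of [LMMP] and the diagram built by its Algorithm 1. Taking cardinalities in (d) gives the paper's first recurrence for $|SPM(n)|$.

Section 2 contains the whole proof. Sections 3 and 4 prove the paper's other principal results, on the infinite lattice and the infinite tree. Three printed formulas need corrections, which are listed in Section 5.

### Previous work

Goles and Kiwi [GK] established the lattice structure of $SPM(n)$ and found its fixed point. Goles, Morvan and Phan [GMP] characterized its elements by forbidden patterns.

The simplest proof of the Main Theorem that I know is the original one. It obtains (a)–(c) from three local propositions (plateau, cliff, step) and an induction on the rounds of the construction. It obtains (d) from a second case analysis. It relies on the characterization in [GMP] explicitly for (d), and implicitly for the assertion that each round produces new elements.

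Later, Latapy and Phan [LP] applied the same method to the lattice of all partitions. Corteel and Gouyou-Beauchamps [CG] obtained generating functions for sand piles, and Fang and Mantaci [FM] found another recursive decomposition by subtracting a staircase. These last two works also start from the characterization. This account is from memory, as I could not search the literature.

### What is new

The new point is that **the blocks $B_i$ are the fibres of one statistic**, the peak defined below. This simplifies the proof in three ways.

1. The blocks are automatically disjoint and exhaustive. Part (a) needs neither the three local propositions nor the induction on rounds.
2. Part (d) follows by repeating the same grain removal.
3. The characterization of [GMP] becomes a by-product instead of a prerequisite.

Condition (A) below restates the condition of [GMP], and the change of coordinates is akin to the staircase subtraction of [FM]. Choosing a canonical parent is a standard idea in enumeration [AF].

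## 2. Proof of the Main Theorem

Define the *level* of column $i$ by
$$h_i(s)=s_i+i.$$
A move at $i$ is allowed exactly when $h_i>h_{i+1}$. The condition defining $P_i(n)$ becomes $h_1=\dots=h_{i+1}$.

Call a pile *admissible* if
$$h_j\le h_i+1\qquad\text{whenever } i<j \text{ and column } j \text{ is nonempty}.\tag{A}$$
Taking $j=i+1$ shows that admissible piles are nonincreasing. The *peak* of a nonempty pile is the leftmost column of greatest level among its nonempty columns. For example, $(4,3,3,1)$ has levels $5,5,6,5$ and peak $3$.

**Peak Lemma.** *For any pile $s$ and any $p\ge1$,*
$$s+e_p\text{ is admissible with peak }p\iff s\text{ is admissible and }h_1(s)=\dots=h_p(s).$$

*Proof.* Write $h=h(s)$. The instances of (A) not involving column $p$ are the same for both piles. In $s+e_p$, column $p$ has level $h_p+1$, so the remaining conditions on the left are
$$h_i<h_p+1\le h_i+1\quad(i<p),\qquad\qquad h_j\le h_p+1\quad(j>p,\ s_j>0).$$
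The first says that $h_i=h_p$ for all $i<p$, which also implies (A) for $s$ at the pairs $(i,p)$. The second is (A) for $s$ at the pairs $(p,j)$. ∎

**Corollary.** *$SPM(n)$ is the set of admissible piles with $n$ grains.*

*Proof.* The pile $(n)$ is admissible. A move in an admissible pile replaces adjacent levels $a>b$ by $a-1$ and $b+1$, both in $[b,a]$. Earlier columns have level at least $a-1$, later nonempty columns have level at most $b+1$, and $b+1\le(a-1)+1$. Hence moves preserve (A).

For the converse, use induction on $n$, the case $n=0$ being trivial. Let $t$ be admissible with $n+1$ grains and peak $p$. By the lemma and induction, $s=t-e_p$ is reachable from $(n)$. The same moves lead from $(n+1)$ to $s+e_1$. Since $h_1(s)=\dots=h_p(s)$, the extra grain can then move from column $1$ to column $p$, giving $t$. ∎

**Proof of (a).** By the lemma and the corollary, $B_i$ is the set of elements of $SPM(n+1)$ with peak $i+1$. ∎

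**Proof of (b).** The first $p$ levels of $s+e_p$ are $a,\dots,a,a+1$, where $a=h_1(s)$, and its other levels are those of $s$. So there is no move at $j<p$. The moves at $j>p$ are those of $s$, and they leave the first $p$ columns unchanged.

A move at $p$ is allowed exactly when $h_{p+1}(s)\le a$, and it gives $s+e_{p+1}$. If $h_{p+1}(s)=a$, then $s\in P_p(n)$, so the result lies in $B_p$. If $h_{p+1}(s)<a$, then (A) for $s$ shows that no nonempty column of the result has level above $a$. The result therefore has peak $1$ and lies in $B_0$. ∎

**Proof of (c).** By (a) and (b), the moves from $B_{i-1}$ that leave $B_0\cup\dots\cup B_{i-1}$ are exactly $s+e_i\to s+e_{i+1}$ with $s\in P_i(n)$. Since $C_0=B_0$, the claim follows by induction. ∎

**Proof of (d).** An element of $P_i(n)$ with column $i+1$ empty must be $\delta_i$, which is admissible. This gives $T_i(n)$. Sort the other elements by their peak. Their first $i+1$ levels are equal, so the peak is either $1$ or $k+1$ for some $k>i$.

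Those with peak $k+1$ form $P_k(n-1)+e_{k+1}$, by the lemma.

If the peak is $1$, remove a grain from the current peak $i+1$ times. This lowers columns $1,\dots,i+1$ in turn and gives an element of $P_i(n-i-1)$. Conversely, starting from any element of $P_i(n-i-1)$, the lemma lets us add grains to columns $i+1,\dots,1$ in turn. The result lies in $P_i(n)$, has peak $1$, and has column $i+1$ nonempty. ∎

This completes the proof of the Main Theorem.

*Remark.* Levels rise by one at a plateau, stay constant at a step, and fall at a cliff. So a partition satisfies (A) exactly when any two plateaus among its nonempty columns are separated by a cliff. The corollary is thus the characterization of [GMP].

## 3. The infinite lattice

Let $SPM(\infty)$ be the set of configurations reachable from $(\infty)$. Let $S=\bigsqcup_{n\ge0}SPM(n)$, with the usual moves and the additional edges $s\xrightarrow{0}s+e_1$. Order both sets by reachability. For a configuration $s$, put $x_i(s)=\sum_{j>i}s_j$ for $i\ge0$.

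**Theorem 2** ([LMMP], Theorems 5–7 and Propositions 4, 8, 9).

1. *For $n\le\infty$, $SPM(n)$ is a lattice. In it, $s\ge t$ if and only if $x(s)\le x(t)$, and $x(s\wedge t)=\max(x(s),x(t))$, both coordinatewise.*
2. *The map $\chi(s)=(\infty,s_1,s_2,\dots)$ is a lattice isomorphism $S\to SPM(\infty)$ that raises edge labels by one.*
3. *For finite $n$, both $SPM(n)$ and $\bigsqcup_{m\le n}SPM(m)$ are sublattices of $S$.*
4. *For finite $n$, the maps $\pi_n(s)=(\infty,s_2,s_3,\dots)$ and $s\mapsto s+e_1$ are lattice embeddings of $SPM(n)$ into $SPM(\infty)$ and $SPM(n+1)$, respectively.*

*Proof.* (1) We use the standard exchange argument for chip-firing [BLS]. A move at $i$ adds one to $x_i$, and is allowed exactly when $x_{i-1}+x_{i+1}\ge2x_i+2$. Hence, if $y\to y'$ is a move in these coordinates, then $\max(x(s),y)\to\max(x(s),y')$ is a move or an equality.

Applying this along a path from $(n)$ to $t$ gives a path from $s$ to the configuration with vector $\max(x(s),x(t))$. Since moves only increase $x$, both formulas follow. The common upper bounds of $s$ and $t$ form a finite nonempty set, whose meet is $s\vee t$.

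(2) Under $\chi$, adding $e_1$ becomes the move at $1$, which is always allowed, and a move at $i$ becomes a move at $i+1$. The set $S$ is closed under these operations and is generated by them from the empty pile. So $\chi$ is an isomorphism of directed graphs, hence of lattices.

(3) Since $x_1(\chi(s))=|s|$, we have $|s\wedge t|=\max(|s|,|t|)$ and $|s\vee t|\le\min(|s|,|t|)$ in $S$. If $|s|=|t|=n$, then $(n)$ is a common upper bound, so $|s\vee t|=n$.

(4) The map $\pi_n$ preserves $x_i$ for $i\ge1$. By (1), it is an order embedding that preserves meets.

For joins we use an upper bound taken from [LMMP]. Let $s,t\in SPM(n)$ with $m=s_1\ge t_1$. By (A), both fit inside the shape $(m,m,m-1,\dots,1)$. Fill this shape column by column from the left with $n$ grains. The resulting pile $g$ is admissible, has $g_1=m$, and satisfies $g\ge s,t$ by (1).

Thus $z=\pi_n(s)\vee\pi_n(t)$ lies between $\pi_n(g)$ and $\pi_n(s)$, which have the same $x_1$. A path from $\pi_n(g)$ to $z$ therefore makes no move at $1$, so it can also be performed from $g$. Hence $z$ lies in the image of $\pi_n$, and $z=\pi_n(s\vee t)$.

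The claim about $s\mapsto s+e_1$ follows because $\pi_{n+1}(s+e_1)=\pi_n(s)$. ∎

## 4. The infinite tree

Give each $s\in S$ a child $s+e_p$, with edge label $p$, whenever $h_1(s)=\dots=h_p(s)$. This is the $SPT(\infty)$ of [LMMP]. By the Peak Lemma, each nonempty element of $S$ has exactly one parent, obtained by removing a grain from its peak. So $SPT(\infty)$ is a tree whose nodes at depth $n$ form $SPM(n)$.

For $k\ge1$, call $s$ *$k$-flat* if $h_1=\dots=h_k\ge h_{k+1}$. For such $s$, let $X_k(s)$ consist of $s$, its first $k$ children, and all their descendants. Let $X_0(s)$ be the single node $s$. A node *carries* a tree if that tree is attached with the node as its root.

**Theorem 3** ([LMMP], Proposition 12 and Theorem 9).

1. *The labelled tree $X_k=X_k(s)$ depends only on $k$. For $k\ge1$, it is a path with labels $k,\dots,1$ whose successive nodes carry $X_{k-1},\dots,X_0,X_k$.*
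2. *$SPT(\infty)$ is an infinite path through $\delta_0,\delta_1,\dots$ with trees attached. From $\delta_k$ to $\delta_{k+1}$ the labels are $k+1,\dots,1$, and the nodes before $\delta_{k+1}$ carry $X_k,\dots,X_0$. The nodes of this path are the fixed points of the lattices $SPM(n)$.*

The branch of $X_k$ starting at the root's $k$-th child is called $N_k$ in [LMMP].

*Proof.* Suppose the first $k$ levels of $v_0\in S$ are equal, and keep only its first $k$ children. Add grains to columns $k,\dots,1$ in turn, obtaining $v_1,\dots,v_k$. For $0<j<k$, the pile $v_j$ begins with exactly $k-j$ equal levels. So for $0\le j<k$, the last child of $v_j$ is $v_{j+1}$, and its other branches form $X_{k-j-1}(v_j)$.

If $v_0$ is $k$-flat, then $v_k$ has $h_1=\dots=h_k>h_{k+1}$, so its entire subtree is $X_k(v_k)$. This gives the description in (1). That description determines the labelled tree, by induction on depth and then on $k$.

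If $v_0=\delta_{k-1}$, then $v_0$ has exactly $k$ children and $v_k=\delta_k$. This gives the path in (2). Its nodes have nondecreasing levels, so they admit no move. Each is therefore the minimum of its lattice. ∎

Let $c(l,k)$ be the number of non-root nodes of $X_k$ at depth $l$, so that $c(l,k)=0$ if $l\le0$ or $k=0$. Counting nodes in Theorem 3 gives the paper's second recurrence:
$$c(l,k)=\mathbf 1_{l\le k}+c(l-k,k)+\sum_{j=0}^{k-1}c(l-j,\,k-1-j)\qquad(l,k\ge1),$$
$$|SPM(n)|=1+\sum_{k\ge1}\sum_{j=0}^{k-1}c\Bigl(n-\tfrac{k(k+1)}2-j,\ k-j\Bigr).$$

## 5. Corrections to the printed formulas

Our formulas differ from the arXiv text in three places where that text is false as written.

1. **Theorem 4 and Corollary 1.** Assuming $n\ge i(i+1)/2$, the paper uses in place of $T_i(n)$ the set $T(n)$ of all staircases with $n$ grains. Its set equality follows from (d), since $T_i(n)\subseteq T(n)\subseteq P_i(n)$. However, its union is not disjoint: $(2,1)$ lies in both $T(3)$ and $P_1(1)+e_1+e_2$. Using $T_i(n)$ restores disjointness and corrects the count.
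2. **Theorem 10.** The printed indicator is $\mathbf 1_{k\le l}$ instead of $\mathbf 1_{l\le k}$. It gives $c(3,2)=4$, whereas the true value is $3$.
3. **Corollary 2.** The printed offset is $i(i-1)/2$ instead of $i(i+1)/2$. It gives $|SPM(1)|=2$.

## References

These are cited for credit only. No proof above depends on them.

- **[AF]** D. Avis, K. Fukuda, *Reverse search for enumeration*, Discrete Appl. Math. 65 (1996).
- **[BLS]** A. Björner, L. Lovász, P. Shor, *Chip-firing games on graphs*, European J. Combin. 12 (1991).
- **[CG]** S. Corteel, D. Gouyou-Beauchamps, *Enumeration of sand piles*, Discrete Math. 256 (2002).
- **[FM]** W. Fang, R. Mantaci, *A recursive structure of sand pile model and its applications*, Pure Math. Appl. 25 (2015).
- **[GK]** E. Goles, M. Kiwi, *Games on line graphs and sand piles*, Theoret. Comput. Sci. 115 (1993).
- **[GMP]** E. Goles, M. Morvan, H. D. Phan, *Sandpiles and order structure of integer partitions*, Discrete Appl. Math. 117 (2002).
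- **[LMMP]** M. Latapy, R. Mantaci, M. Morvan, H. D. Phan, *Structure of some sand piles model*, Theoret. Comput. Sci. 262 (2001); arXiv cs/0008002.
- **[LP]** M. Latapy, H. D. Phan, *The lattice of integer partitions and its infinite extension*, Discrete Math. 309 (2009).
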